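\documentclass[a4paper,12pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Levi}{\mathcal{L}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
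\DeclareMathOperator{\im}{Im}

\title{Homogeneous K\"ahler and tamed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Hamiltonian action of a complex reductive group has algebraic
isotropy groups and complex-analytic orbit closures as soon as the symplectic
form tames the complex structure. We then determine all K\"ahler manifolds
$G/H$ for which $G$ is locally the product of a semisimple and an arbitrary
solvable complex Lie group, and prove that for these groups $G/H$ is K\"ahler
whenever it is tamed. For $G={\rm SL}(N,\C)\ltimes\C^N$ with $N$ suitably
chosen we construct a homogeneous manifold which is tamed but not K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex Lie group and $H$ a closed complex subgroup. One
would like to read off from $H$ whether $X=G/H$ carries a K\"ahler form, which
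is not required to be invariant. For semisimple $G$ this is the case exactly
when $H$ is algebraic, by work of Berteloot and Oeljeklaus~\cite{Bert,BerO}.
Gilligan, Miebach and Oeljeklaus~\cite{GMO} treated reductive groups $G=K^\C$.
They showed that $G$--orbits in a K\"ahler manifold with a $K$--moment map have
analytic closures, and that their isotropy groups are algebraic. They deduced
that $G/H$ is K\"ahler if and only if $S\cap H$ is algebraic and $SH$ is closed,
where $S$ is the semisimple part of $G$.

Here we weaken the assumption on the form in all three results and enlarge the
class of groups in the last one. A closed real $2$--form $\omega$ \emph{tames} a
complex manifold if $\omega(v,iv)>0$ for every tangent vector $v\ne0$. It need
not be of type $(1,1)$, so plurisubharmonic potentials are no longer available.
Such forms are also called Hermitian-symplectic. Streets and Tian~\cite{ST}
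asked whether compact tamed manifolds are K\"ahler; for compact solvmanifolds
see~\cite{FK,FKV}. Hamiltonian circle actions under a taming condition were
studied by Tolman and Watts~\cite{TW}. Our first result,
Theorem~\ref{Thm:orbits}, says that a taming form with a moment map already
forces analytic orbit closures and algebraic isotropy groups. The proof is
independent of~\cite{GMO}. It shares with that paper the use of Bishop's
theorem, but the required volume bound comes from a computation of
Duistermaat--Heckman type~\cite{DH} in place of subanalytic geometry. For
compact K\"ahler manifolds, results of this kind go back to Sommese~\cite{Som}
and Fujiki~\cite{Fu}.

Our main result, Theorem~\ref{Thm:main}, covers every connected complex Lie
group with a normal Levi factor, that is, every group covered by a product
$S\times R$ with $S$ semisimple and $R$ solvable. We prove that $G/H$ is
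K\"ahler if and only if it is tamed, and that this is equivalent to three
conditions on $H$. The first two are those of~\cite{GMO}. The third concerns the
projection $J$ of $H$ to $R$: the connected Zariski closure of $J$ must be
nilpotent modulo $J^0$, and the real Lie algebra $\lie{l}$ spanned there by the
logarithms of $J/J^0$ must satisfy $\lie{l}\cap i[\lie{l},\lie{l}]=0$. For
reductive groups this condition is empty.

For solvable groups and K\"ahler forms much was known. Gilligan and
Huckleberry~\cite{GH}, Loeb~\cite{Lo}, and Huckleberry and
E.~Oeljeklaus~\cite{HO} studied the Stein case. K.~Oeljeklaus and
Richthofer~\cite{OR} characterized K\"ahler nilmanifolds by a condition of the
above type and described the structure of K\"ahler solvmanifolds; see
also~\cite{GO1,GO2}. We borrow from these papers the use of algebraic and real
hulls. An obstruction for quotients of $S\times R$ without non-constant
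holomorphic functions is recalled in~\cite[Section~3]{GO1}. What we add is a
necessary and sufficient criterion for arbitrary $H\subset S\times R$, valid
also for taming forms.

One might hope that every tamed homogeneous manifold is K\"ahler.
Theorem~\ref{Thm:example} shows that this is false, so the hypothesis on the
Levi factor cannot be dropped. We do not give a K\"ahler criterion for groups
whose Levi factor is not normal.

Section~2 collects elementary facts about taming forms, and orbit closures are
treated in Section~3. In Section~4 we establish two obstructions to taming,
from which the main theorem is derived in Section~5. The last section contains
the counterexample.

\section{Tamed $G$--manifolds}

We call a complex manifold \emph{tamed} if it admits a taming form. Taming forms
pull back under holomorphic immersions, and they can be pushed down along finite
unramified coverings by summing over the sheets. The same is true of K\"ahler
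forms. If $\omega$ is taming, then $\omega^n$ is positive on every complex
$n$--plane, because the segment from $\omega$ to its $(1,1)$--part consists of
forms which are non-degenerate on that plane.

We will often average. Let a real Lie group $L$ act by holomorphic
transformations and let $\omega$ be invariant under a cocompact lattice
$\Lambda\subset L$. Then the mean of the translates of $\omega$ over the compact
quotient is $L$--invariant, and it is taming if $\omega$ is. If a closed
$2$--form $\omega$ is invariant under vector fields $a,b,c$, Cartan's formulas
give
\begin{equation}\label{Eq:Cartan}
d\bigl(\omega(a,b)\bigr)=-\iota_{[a,b]}\omega,\qquad
\omega([a,b],c)+\omega([b,c],a)+\omega([c,a],b)=0.
\end{equation}

Let the complex reductive group $G=K^\C$ act holomorphically on $X$, and let
$\xi_X$ be the vector field induced by $\xi\in\lie{k}$.

\begin{defn}
We call $X$ a \emph{tamed Hamiltonian $G$--manifold} if it has a $K$--invariant
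taming form $\omega$ with a moment map, that is, a smooth $K$--equivariant map
$\mu\colon X\to\lie{k}^*$ whose components satisfy
$d\mu^\xi=\iota_{\xi_X}\omega$.
\end{defn}

In this situation
\begin{equation}\label{Eq:monotone}
\frac{d}{dt}\,\mu^\xi\bigl(\exp(it\xi)\cdot x\bigr)=\omega(\xi_X,i\xi_X)\ge0.
\end{equation}

\begin{rem}
A symplectic action of a connected compact semisimple group has exactly one
moment map~\cite[Theorem~26.1]{GS}. After averaging, every tamed manifold with a
holomorphic action of a connected semisimple group is therefore tamed
Hamiltonian.
\end{rem}

We put $dd^c=\frac i2\partial\ol\partial$ and write
$\Levi\psi(v)=dd^c\psi(v,iv)$ for the Levi form of a function $\psi$. The next
lemma is the usual convexification argument.

\begin{lem}\label{Lem:convex}
Let $M$ be a complex manifold, $\mathcal{F}\subset TM$ a subbundle and
$Z\subset M$ a closed set. Let $\psi\ge0$ be smooth and plurisubharmonic, with
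$\psi|_Z$ proper and $\Levi\psi(v)>0$ for $v\in TM|_Z\setminus\mathcal{F}$. Let
$q$ be a continuous quadratic form on $TM$ which is positive definite on
$\mathcal{F}|_Z$. Then there is a smooth convex increasing function $\kappa$
such that $q+\Levi(\kappa\circ\psi)$ is positive definite on $TM|_Z$.
\end{lem}

\begin{proof}
By compactness there are $c_k>0$ such that $q+c_k\Levi\psi$ is positive definite
over $Z\cap\{\psi\le k+1\}$, for $k=0,1,\dotsc$. Since
$\Levi(\kappa\circ\psi)\ge\kappa'(\psi)\Levi\psi$, it suffices to arrange
$\kappa'(k)\ge c_k$.
\end{proof}

\section{Closures of $G$--orbits}

Let $G=K^\C$ be connected and reductive, of complex dimension $n$. We realize
$G$ as an algebraic subgroup of ${\rm SL}(N,\C)$ with $K\subset{\rm SU}(N)$, and
use the norm $|\xi|^2=\tr(\xi^*\xi)$. The group $K$ acts on $G$ by left
multiplication. The Euclidean K\"ahler form of $\C^{N\times N}$ restricts to a
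$K$--invariant form $\Omega_1$ on $G$ with moment map
$\nu_1^\xi(g)=\frac12\tr(g^*\,i\xi\,g)$. If $\lambda_1,\dotsc,\lambda_N$ are the
eigenvalues of $i\xi$, then
$\nu_1^\xi(\exp i\xi)=\frac12\sum\lambda_je^{2\lambda_j}$. As
$\sum\lambda_j=0$, we obtain
\begin{equation}\label{Eq:growth}
\nu_1^\xi(\exp i\xi)/|\xi|\longrightarrow\infty\quad\text{for }|\xi|\to\infty.
\end{equation}

\begin{lem}\label{Lem:volume}
Let $\Omega_0$ be a $K$--invariant taming form on $G$ with moment map $\nu_0$.
For every smooth compactly supported function $f\ge0$ on $\lie{k}^*$ we have
\begin{equation*}
\int_Gf(\nu_0)\,\Omega_0^n\le\int_Gf(\nu_1)\,\Omega_1^n<\infty.
\end{equation*}
\end{lem}

\begin{proof}
For $0\le s\le1$ the form $\Omega_s=(1-s)\Omega_0+s\Omega_1$ is taming and has
the moment map $\nu_s=(1-s)\nu_0+s\nu_1$. Every $g\in G$ can be written as
$k\exp(i\xi)$, and for $\xi\ne0$ equivariance and~\eqref{Eq:monotone} yield
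\begin{equation*}
|\nu_s(g)|\ge\nu_s^\xi(\exp i\xi)/|\xi|\ge-|\nu_0(e)|
+s\,\nu_1^\xi(\exp i\xi)/|\xi|.
\end{equation*}
By~\eqref{Eq:growth}, for each $\varepsilon>0$ the functions $f(\nu_s)$ with
$s\ge\varepsilon$ are supported in one compact set. Hence
$I(s)=\int_Gf(\nu_s)\Omega_s^n$ is finite and differentiable on $(0,1]$.

Put $\dot\Omega=\Omega_1-\Omega_0$ and $\dot\nu=\nu_1-\nu_0$, and let $\alpha$
be a connection form on the principal bundle $G\to K\backslash G$. The closed
form $\dot\Omega+d\langle\dot\nu,\alpha\rangle$ is invariant and horizontal.
Since $K\backslash G$ is contractible, it is the differential of a basic form.
Thus there is a $1$--form $\theta$ with $\dot\Omega=-d\theta$ and
$\theta(\xi_G)=\dot\nu^\xi$ for all $\xi\in\lie{k}$.

Fix $s$, and let $V$ be the vector field whose value at $g$ is $\xi_G(g)$ with
$\xi=df_{\nu_s(g)}\in\lie{k}$. Then $\iota_V\Omega_s=d(f(\nu_s))$ and
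$\theta(V)=\partial_sf(\nu_s)$. Contracting $\theta\wedge\Omega_s^n=0$ with $V$
gives
$\theta(V)\Omega_s^n=n\,\theta\wedge d(f(\nu_s))\wedge\Omega_s^{n-1}$.
Consequently
\begin{equation*}
\partial_s\bigl(f(\nu_s)\Omega_s^n\bigr)
=-n\,d\bigl(f(\nu_s)\,\theta\wedge\Omega_s^{n-1}\bigr),
\end{equation*}
and $I$ is constant on $(0,1]$ by Stokes' theorem. The integrands are
non-negative, so the claim follows from Fatou's lemma as $s\to0$.
\end{proof}

We recall Bishop's theorem~\cite{Bi}. Let $E$ be an analytic subset of a complex
manifold $M$, and let $A$ be a pure-dimensional analytic subset of
$M\setminus E$ which has finite volume in every compact subset of $M$. Then the
closure of $A$ is analytic in $M$.

\begin{thm}\label{Thm:orbits}
Let $G$ be a complex reductive group, $X$ a tamed Hamiltonian $G$--manifold and
$x\in X$. Then
\begin{enumerate}
\item the isotropy group $G_x$ is algebraic,
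\item the closure $\ol{G\cdot x}$ is complex-analytic in $X$, and
\item the boundary $\ol{G\cdot x}\setminus G\cdot x$ is analytic and consists of
orbits of smaller dimension.
\end{enumerate}
\end{thm}

\begin{proof}
Since $G$ has finitely many components, we may take it to be connected. Let
$\PP=\PP(\C\oplus\C^{N\times N})\supset\C^{N\times N}$, with the Fubini--Study
form $\omega_\PP$ and its moment map $\mu_\PP$. The graph
$A=\{(g,g\cdot x);\ g\in G\}$ is a closed submanifold of
$\C^{N\times N}\times X$. The form $\Omega=\omega_\PP+\omega$ tames
$\PP\times X$, and its restriction to $A\cong G$ has the moment map
$g\mapsto\mu_\PP(g)+\mu(g\cdot x)$.

Let $C\subset X$ be compact. This moment map is bounded on $A\cap(\PP\times C)$,
so the integral of $\Omega^n$ over that set is finite by
Lemma~\ref{Lem:volume}. On the compact set of complex $n$--planes at points of
$\PP\times C$, the form $\Omega^n$ is at least a positive constant times the
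volume form of a fixed Hermitian metric. By Bishop's theorem the closure
$\ol A$ is an irreducible analytic subset of $\PP\times X$.

The fiber of $\ol A$ over $x$ is algebraic by Chow's theorem, and its part in
$\C^{N\times N}$ is $G_x$. This proves~(1). The projection $\ol A\to X$ is
proper with image $Y=\ol{G\cdot x}$, and its generic rank is $d=\dim G\cdot x$.
By Remmert's theorem $Y$ is irreducible and analytic of dimension $d$, which
proves~(2). The orbits of dimension less than $d$ form a proper analytic subset
$Y'$ of $Y$. Every other orbit in $Y$ avoids the singular locus, which is
invariant and of smaller dimension, and is therefore open in $Y$. Since
$Y\setminus Y'$ is connected, it equals $G\cdot x$.
\end{proof}

If $H\subset G$ is algebraic, then $G/H$ embeds equivariantly into the
projective space of a $G$--module~\cite[Theorem~5.1]{Bo}. We obtain the
following.

\begin{cor}
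A homogeneous manifold $G/H$ of a complex reductive group is a tamed Hamiltonian
$G$--manifold if and only if $H$ is algebraic.
\end{cor}

\section{Two obstructions to taming}

We use the following facts from~\cite[Chapter~II]{Ra}. A discrete subgroup
$\Lambda$ of a simply connected nilpotent Lie group is a cocompact lattice in a
unique connected real subgroup $L$, its \emph{real hull}. The set $\log\Lambda$
generates a full lattice in the vector space $\lie{l}$. The real hull does not
change if $\Lambda$ is replaced by a subgroup of finite index.

The first obstruction extends to taming forms Loeb's condition of purely
imaginary spectrum~\cite{Lo}. The idea of using discs with controlled boundary
comes from C\oe ur\'e and Loeb~\cite{CL}. An area estimate takes the place of
their maximum principle.

\begin{lem}\label{Lem:strip}
Let $A$ be an endomorphism of a real vector space $\lie{v}\ne0$ whose
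eigenvalues have positive real parts. Let $F\cong\R\ltimes\lie{v}$ be the group
of transformations of $M=\C\times\lie{v}_\C$ generated by
\begin{equation*}
\tau_t(z,w)=(z+t,e^{-tA}w),\qquad(z,w)\mapsto(z,w+\eta)
\qquad(t\in\R,\ \eta\in\lie{v}).
\end{equation*}
There is no closed $F$--invariant $2$--form $\omega$ on $M$ such that
$\omega(v,iv)\ge0$ for all $v$, with strict inequality whenever $v=(0,\eta)$ and
$\eta\in\lie{v}\setminus\{0\}$.
\end{lem}

\begin{proof}
Suppose that $\omega$ is such a form. We have
$M\cong F\times(i\R\times i\lie{v})$ equivariantly, so by the homotopy formula
the invariant forms on $M$ compute $H^*(\lie{f})$. The generator of $\tau_t$
acts invertibly on $\Lambda^2\lie{f}^*$ and trivially on cohomology, whence
$H^2(\lie{f})=0$. Thus $\omega=d\theta$ with $\theta$ invariant.

Choose $\delta>0$ smaller than the real parts of all eigenvalues of $A$, and fix
$\eta\in\lie{v}\setminus\{0\}$. The norm $m$ of
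$\eta_T=e^{TA}\eta/\cosh(\delta T)$ grows exponentially as $T\to\infty$.
Consider the holomorphic maps
\begin{equation*}
u_\pm(z)=\bigl(z,\pm\cosh(\delta z)\,\eta_T\bigr),\qquad
-T\le\re z\le0,\quad0\le\im z\le\pi/\delta.
\end{equation*}
On the three sides of the rectangle other than $\re z=-T$, the function
$\cosh(\delta z)$ is real. There an element of $F$ moves $u_\pm(z)$ to
$(i\im z,0)$ and the velocity of the boundary curve to a vector
$(\dot z,\pm v)$, with the same $v$ for both signs. The two values of $\theta$
add up to $2\theta(\dot z,0)$, which is bounded. On the side $\re z=-T$ the
curves $\tau_T\circ u_\pm$ and their derivatives are bounded independently
of $T$. By Stokes' theorem
\begin{equation}\label{Eq:area}
\int u_+^*\omega+\int u_-^*\omega=O(T).
\end{equation}

The function $\cosh(\delta z)$ maps the half strip $\re z<0$,
$0<\im z<\pi/\delta$ biholomorphically onto the lower half plane, and its
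inverse $h$ extends holomorphically across $[2,3]$. For large $T$ a part of
$u_+$ is therefore parametrized by
\begin{equation*}
\zeta\mapsto\bigl(h(\zeta/m),\zeta\,\eta_T/m\bigr),\qquad
2m\le\re\zeta\le3m,\quad-1\le\im\zeta\le0.
\end{equation*}
Modulo translations by $\lie{v}$ these points lie in a fixed compact set. The
derivative is $(O(1/m),\eta_T/m)$, and $\eta_T/m$ is a unit vector in $\lie{v}$.
Hence this part has area at least $cm$, with $c>0$ independent of large $T$. As
both integrands in~\eqref{Eq:area} are non-negative, we have a contradiction.
\end{proof}

\begin{prop}\label{Prop:nilpotent}
Let $P$ be a connected solvable linear algebraic group and $D\subset P$ a
closed, Zariski dense complex subgroup. If $P/D$ is tamed, then $P/D^0$ is
nilpotent.
\end{prop}

\begin{proof}
By Zariski density $D^0$ and $(D\cap P')^0$ are normal in $P$. The second group
is algebraic because $P'$ is unipotent. Dividing by it, we may assume that
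$\Lambda=D\cap P'$ is discrete, and we show that $P$ is then nilpotent. The
group $\Lambda$ contains $[D,D]$, so it is Zariski dense in $P'$. Its real hull
$L\subset P'$ thus satisfies $\lie{l}+i\lie{l}=\lie{p}'$. Moreover, $\Ad(D)$
preserves $\lie{l}$ and a lattice in it.

We claim that for $d\in D$ all eigenvalues of $\Ad(d)|_\lie{l}$ have modulus
one. Suppose that this fails for $d$. The real Zariski closure of the group
generated by $d$ is Abelian, has finitely many components and normalizes $L$.
Replacing $d$ by a power, we may assume that $d=\exp\xi$, where $\exp(\R\xi)$
normalizes $L$ and $\ad(\xi)|_\lie{l}$ has an eigenvalue with positive real
part. Take an eigenvalue $\lambda$ of maximal real part, and let
$\lie{v}\subset\lie{l}$ be spanned by the real and imaginary parts of an
eigenvector in $\lie{l}\otimes_\R\C$. Since $\lambda+\ol\lambda$ is not an
eigenvalue, $\lie{v}$ is Abelian.

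Pull a taming form back to $P$. Average its right translates first over
$L/\Lambda$, which preserves the invariance under $d$, and then over
$\exp(t\xi)$, $0\le t\le1$. The resulting closed form $\omega$ is right
invariant under $L$ and $\exp(\R\xi)$, and $\omega(v,iv)\ge0$. The inequality is
strict for $v\ne0$ tangent to a coset of the normal subgroup $P'$, since this
holds for the original form and all its right translates. Let
$j\colon\lie{v}_\C\to\lie{p}$ be the complex linear extension of the inclusion.
The pull-back of $\omega$ under $(z,w)\mapsto\exp(z\xi)\exp(jw)$ contradicts
Lemma~\ref{Lem:strip} with $A=\ad(\xi)|_\lie{v}$. This proves the claim.

By Kronecker's theorem these eigenvalues are roots of unity of bounded order.
Hence every weight of $P$ on $\lie{p}'$ takes finitely many values on $D$, and
so is trivial. By Engel's theorem $P$ is nilpotent.
\end{proof}

The second obstruction comes from Theorem~\ref{Thm:orbits}. It shows that a
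complex line in the space of $S$--orbits cannot be spanned by a commuting
isotropic pair of symmetries.

\begin{prop}\label{Prop:isotropic}
Let $S$ be a simply connected semisimple complex Lie group, and let
$S\times\C^2$ act holomorphically on a manifold $M$ with an $\R^2$--invariant
taming form $\omega$. Let $y_1,y_2$ be the vector fields given by the standard
basis of $\R^2$. Suppose that at some $x\in M$ the vector $z_1y_1+z_2y_2$ is
tangent to $S\cdot x$ exactly when $z_1+iz_2=0$. Then $\omega(y_1,y_2)\ne0$
at $x$.
\end{prop}

\begin{proof}
Let $H_1$ be the identity component of the isotropy group of $x$. We pull
$\omega$ back to the simply connected manifold $M_1=(S\times\C^2)/H_1$.
By~\eqref{Eq:Cartan} the function $\omega(y_1,y_2)$ is constant, so it is not
changed by averaging $\omega$ over a maximal compact subgroup $K$ of $S$.
Suppose that it vanishes, and write $\iota_{y_j}\omega=d\mu_j$. Then $\mu_1$ and
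$\mu_2$ are $\R^2$--invariant. They are $K$--invariant because
$k\mapsto k^*\mu_j-\mu_j$ is a homomorphism $K\to\R$. The moment map of $K$ is
$\R^2$--invariant by uniqueness. Together these maps form a moment map for
$K\times\R^2$.

The group $H_1$ projects onto the line $\ell=\{z_1+iz_2=0\}$. Since
$\C^2=\ell\oplus\R^2$, it embeds as a closed subgroup in the reductive group
$G_1=S\times(\C^2/\Z^2)$. We have just seen that $G_1/H_1=M_1/\Z^2$ is tamed
Hamiltonian, so $H_1$ is algebraic by Theorem~\ref{Thm:orbits}. But its image in
$\C^2/\Z^2\cong(\C^*)^2$ is isomorphic to $\C$ and hence is not algebraic.
\end{proof}

\section{Homogeneous tamed manifolds}

Let $G$ be a connected complex Lie group with a normal Levi factor, and let $H$
be a closed complex subgroup. Passing to the universal covering group does not
change $G/H$. So we assume that $G=S\times R$, with $S$ semisimple, $R$ solvable
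and both simply connected. By Hochschild and Mostow~\cite{HM}, $R$ is a closed
normal subgroup of a solvable linear algebraic group of the form
$\wh R=(\C^*)^k\ltimes R$; see also~\cite{HO}. We fix one such group.

Let $J$ be the projection of $H$ to $R$, so that $SH=S\times J$, and suppose
that $J$ is closed. Let $\ol J$ be the identity component of its Zariski closure
in $\wh R$. It normalizes $J^0$, and we put
\begin{equation*}
B=\ol J/J^0,\qquad\Gamma=(J\cap\ol J)/J^0,\qquad
\lie{l}=\operatorname{span}_\R\{\xi\in\lie{b};\ \exp\xi\in\Gamma\}.
\end{equation*}
If $B$ is nilpotent, $\lie{l}$ is the Lie algebra of the real hull $L$ of the
preimage $\Lambda$ of $\Gamma$ in the universal covering group $\wt B$. We write
$\lie{l}'=[\lie{l},\lie{l}]$.

\begin{thm}\label{Thm:main}
For $X=G/H$ as above the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $X$ is K\"ahler.
\item $X$ is tamed.
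\item The subgroup $H$ satisfies the conditions
\begin{enumerate}[\rm(1)]
\item $S\cap H$ is algebraic in $S$,
\item $SH$ is closed in $G$,
\item $B$ is nilpotent and $\lie{l}\cap i\lie{l}'=0$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b). If $X$ is tamed, Theorem~\ref{Thm:orbits} applies to
the $S$--action and gives~(1). Since $S$ is normal, all $S$--orbits have the
same dimension. By the same theorem they are closed, which is~(2). From now on
we assume (1) and (2). We must show that (b) implies (3) and that (3)
implies~(a).

\medskip\noindent\emph{Reductions.}
We have $(S\times\wh R)/H\cong(\C^*)^k\times X$, so we may replace $R$ by the
algebraic group $\wh R$. Put $F=S/(S\cap H)$ and $Q=N_S(S\cap H)/(S\cap H)$. The
algebraic group $Q$ acts freely on $F$ from the right. The closed subgroup
$D=H/(S\cap H)$ of $Q\times R$ projects isomorphically onto $J$, and
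$X=(F\times R)/D$. The Zariski closure $P$ of $D$ is solvable. After passing to
a finite covering of $X$, which changes neither $B$ nor $\lie{l}$, we may assume
that $P$ is connected. Then $P$ projects onto $\ol J$.

The variety $R/\ol J$ is isomorphic to $\C^a\times(\C^*)^b$, see~\cite{Ro}.
Algebraic principal $\C$-- and $\C^*$--bundles over it are trivial. As $\ol J$
is connected and solvable, $R\to R/\ol J$ is trivial as well, and
$X\cong(R/\ol J)\times\bigl((F\times\ol J)/D\bigr)$. We may thus assume
$R=\ol J$.

\medskip\noindent\emph{Proof that \textup{(b)} implies \textup{(3)}.}
The manifold $P/D$ is immersed in $X$. By Proposition~\ref{Prop:nilpotent} the
group $B_1=P/D^0$ is nilpotent, and hence so is its quotient $B$. The projection
$p\colon B_1\to B$ maps $\Gamma_1=D/D^0$ isomorphically onto $\Gamma$. Its
kernel is isomorphic to $P\cap Q$ and so has finitely many components.

Let $\Lambda_1\subset\wt B_1$ be the preimage of $\Gamma_1$ and $L_1$ its real
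hull. Since $\pi_1(B_1)\to\pi_1(B)$ has finite cokernel, $\Lambda_1$ is mapped
onto a subgroup of finite index in $\Lambda$. Therefore $L_1$ is mapped onto
$L$, and $\Lambda_1$ meets the kernel $C$ of $L_1\to L$ in a cocompact lattice.
This lattice lies in the central subgroup $\pi_1(B_1)$, because $p$ is injective
on $\Gamma_1$. It follows that $C$ is central and that its image in $B_1$ is a
compact subgroup of $\ker p$.

The group $B_1$ acts from the right on the covering $M=(F\times R)/D^0$ of $X$,
and this action commutes with $S$. The map $M\to B$ is equivariant with respect
to $p$, and its fibers are the $S$--orbits. Averaging over $L_1/\Lambda_1$, we
obtain an $L_1$--invariant taming form $\omega$ on $M$. We identify elements of
$\lie{l}_1$ with vector fields on $M$ and claim that
\begin{equation}\label{Eq:central}
\omega(a,c)=0\qquad\text{for }a\in\lie{l}_1,\ c\in\lie{c}.
\end{equation}
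Indeed, this function is constant by~\eqref{Eq:Cartan}. Since $\pi_1(F)$ is
finite, the closed form $\iota_a\omega$ has a primitive $f$ on a given
$S$--orbit. The flow lines of $c$ stay in compact subsets of that orbit, and the
derivative of $f$ along them is the constant $\omega(a,c)$. So this constant is
zero.

Suppose that $\lie{l}\cap i\lie{l}'\ne0$. Then $\lie{l}'\cap i\lie{l}$ is a
non-zero ideal of the nilpotent algebra $\lie{l}$, so it contains a central
element $y\ne0$. The element $iy$ also lies in the center of $\lie{l}$. Choose
$y_1\in[\lie{l}_1,\lie{l}_1]$ over $y$ and $y_2\in\lie{l}_1$ over $iy$. Then
$[y_2,\lie{l}_1]\subset\lie{c}$. For $a,b\in\lie{l}_1$ the Jacobi identity gives
$[[a,b],y_2]=0$, while~\eqref{Eq:Cartan} and~\eqref{Eq:central} give
$\omega([a,b],y_2)=0$. Thus $y_1$ and $y_2$ commute, and $\omega(y_1,y_2)=0$.
They generate an action of $\C^2$ through $B_1$, and $z_1y_1+z_2y_2$ projects to
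$(z_1+iz_2)y$ in $\lie{b}$. This contradicts
Proposition~\ref{Prop:isotropic}.

\medskip\noindent\emph{Proof that \textup{(3)} implies \textup{(a)}.}
We first study the base $N=R/J=\wt B/\Lambda$. The preimage of
$\lie{l}+i\lie{l}$ in $\lie{r}$ contains the Lie algebra of a maximal torus,
since the latter is spanned by elements with trivial exponential. A subalgebra
with this property is algebraic. The corresponding connected subgroup contains
$J$, which is Zariski dense, so $\lie{b}=\lie{l}+i\lie{l}$.

Put $\lie{m}=\lie{l}\cap i\lie{l}$. Then
$[\lie{l},\lie{m}]\subset\lie{l}'\cap i\lie{l}=0$, so $\lie{m}$ is central.
Moreover $\lie{m}\cap\lie{b}'=0$: if $a+ib\in\lie{m}$ with $a,b\in\lie{l}'$,
then $ib\in\lie{l}\cap i\lie{l}'=0$, and next $a\in\lie{l}'\cap i\lie{l}=0$. Let
$\mathcal{M}\subset TN$ be tangent to the orbits of $\exp\lie{m}$. A constant
K\"ahler form on the vector group $\wt B/\wt B'$ induces a closed semipositive
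$R$--invariant $(1,1)$--form $\omega_N$ on $N$, which is positive
on $\mathcal{M}$.

The group $B_2=\wt B/\exp\lie{m}$ is the complexification of
$L_2=L/\exp\lie{m}$. For a simply connected nilpotent group the polar map
$\lie{l}_2\times L_2\to B_2$, $(\eta,l)\mapsto\exp(i\eta)l$, is a
diffeomorphism, as one sees by induction along the central series. So if
$\lie{l}=\lie{e}\oplus\lie{m}$ and $N_0=L/\Lambda$, we have a diffeomorphism
\begin{equation}\label{Eq:polar}
\lie{e}\times N_0\to N,\qquad(\eta,x)\mapsto\exp(i\eta)\cdot x.
\end{equation}
There is a smooth strictly plurisubharmonic function $\psi\ge0$ on $B_2$ which
is right $L_2$--invariant and proper on $B_2/L_2$, see~\cite{GH,Lo}. We recall
the construction. Embed $L_2$ in the group $U(\R)$ of unipotent upper triangular
matrices of some size, so that $B_2\subset U(\C)$. The quotient $U(\C)/U(\Z)$ is
an iterated principal $\C^*$--bundle and hence Stein. Average a non-negative
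strictly plurisubharmonic exhaustion over $U(\R)/U(\Z)$ and restrict it to
$B_2$. On $N$ we obtain a plurisubharmonic exhaustion $\psi$ whose Levi form is
positive outside $\mathcal{M}$.

The variety $F$ is homogeneous under the algebraic group $S\times Q$, so it
embeds equivariantly into $\PP(V)$ for some module $V$. Through
$J\cong D\to Q$ we get an $R$--homogeneous vector bundle
$\mathcal{E}=R\times_JV$ on $N$, and $X$ is a submanifold of the projective
bundle $\pi\colon\PP(\mathcal{E})\to N$. It suffices to show that
$\PP(\mathcal{E})$ is K\"ahler.

Let $\eta\mapsto\wh\eta\in\lie{r}$ be a real linear lift of
$\lie{e}\to\lie{b}$, $\eta\mapsto i\eta$, and put $r_\eta=\exp\wh\eta$. Choose a
Hermitian metric on $\mathcal{E}|_{N_0}$ and transport it by $r_\eta$ to
$r_\eta N_0$. By~\eqref{Eq:polar} this defines a smooth metric on $\mathcal{E}$.
Let $\vartheta$ be the curvature form of the induced metric on
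$\mathcal{O}_{\PP(\mathcal{E})}(1)$, and let
$\mathcal{F}=(d\pi)^{-1}\mathcal{M}$. Since $\vartheta$ is positive on the
fibers and $N_0$ is compact, there is $c>0$ such that
$\vartheta+c\,\pi^*\omega_N$ is positive on $\mathcal{F}$ over $N_0$.

Now each $r_\eta N_0$ is a union of orbits of $\exp\lie{m}$, and
$\vartheta|_\mathcal{F}$ depends only on the metric along these orbits. The
holomorphic bundle automorphism $r_\eta$ is an isometry over $N_0$ and preserves
$\omega_N$. Hence $\vartheta+c\,\pi^*\omega_N$ is positive on $\mathcal{F}$
everywhere. By Lemma~\ref{Lem:convex} the form
$\vartheta+c\,\pi^*\omega_N+dd^c(\kappa\circ\psi\circ\pi)$ is K\"ahler for
suitable $\kappa$.
\end{proof}

Condition~(3) involves only $J$. Applying the theorem to both $G/H$ and $R/J$,
we obtain a statement free of algebraic hulls.

\begin{cor}
Let $G$ be a connected complex Lie group with normal Levi factor $S$. Then $G/H$
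is K\"ahler, or equivalently tamed, if and only if $S\cap H$ is algebraic, $SH$
is closed and the solvmanifold $G/SH$ is K\"ahler.
\end{cor}

If $G$ is reductive, $G/SH$ is an Abelian Lie group, and we recover Theorem~5.1
of~\cite{GMO}.

\begin{ex}
Let $S={\rm SL}(3,\C)$, let $R$ be the group of unipotent upper triangular
$3\times3$ matrices, and let $H$ consist of the pairs $(\ol\gamma,\gamma)$,
where $\gamma\in R$ has entries in $\Z[i]$ and $\ol\gamma$ is its complex
conjugate. Conditions (1) and (2) hold. The group $H$ is a lattice in a real
form of its Zariski closure $R\times R$, so $(R\times R)/H$ is Stein.
Nevertheless $G/H$ is not tamed, since $\lie{l}=\lie{r}$.
\end{ex}

\section{A tamed homogeneous manifold which is not K\"ahler}

Our example will be an elliptic principal bundle over a quasi-projective
homogeneous space. It is built from an action of a vector group which has a
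smooth equivariant function with controlled $\ol\partial$, but no holomorphic
one. The underlying representation is of the type introduced by
Nagata~\cite{Na}. Shearing by invariants and passing from unipotent affine
actions to homogeneous spaces are ideas of Winkelmann~\cite{Wi}.

Let $F_1,F_2$ be cubic forms on $\C^3$ such that $C=\{F_2=0\}\subset\PP_2$ is
smooth and meets $\{F_1=0\}$ transversally in $[p_1],\dotsc,[p_9]$. Any eight of
the vectors $p_j$ span $\C^3$. The group $U=\{t\in\C^9;\ \sum t_jp_j=0\}$ acts
on $V=\C^9\times\C^9$ by $t\cdot(x_j,y_j)=(x_j,y_j+t_jx_j)$. Put
\begin{equation*}
\Pi=x_1\dotsm x_9,\qquad\zeta=\Pi\sum_{j=1}^9\frac{y_j}{x_j}\,p_j,\qquad
\ell_k=\frac{F_k(\zeta)}{\Pi},\qquad
\phi=\frac{y_1^3(x_2\dotsm x_9)^2}{x_1}.
\end{equation*}
The map $\zeta$ is polynomial and $U$--invariant. On $\{x_j=0\}$ it equals
$y_j\bigl(\prod_{k\ne j}x_k\bigr)p_j$, so $\ell_1$ and $\ell_2$ are invariant
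polynomials. The difference $\phi(t\cdot v)-\phi(v)$ is a polynomial in $(t,v)$
of degree three in $t$.

We note that $\zeta\ne0$ wherever $\ell_1\ne0$. This is clear if $\Pi\ne0$. A
zero of $\zeta$ with $\Pi=0$ lies in a subspace $\{x_j=y_j=0\}$ or
$\{x_j=x_k=0\}$. Along such a subspace $F_1(\zeta)$ vanishes to order at least
three and $\Pi$ to order at most two, so $\ell_1$ vanishes on it.

Put $f=(f_1,f_2)=(\ell_1-1,\ell_2)$ and $A=U\times\C$. We let $a=(t,s)\in A$ act
on $W=V\times\C\times A\times A$ by
\begin{equation}\label{Eq:action}
a\cdot(v,u,w_1,w_2)=\bigl(t\cdot v,\ u+s+\phi(t\cdot v)-\phi(v),\
w_1+f_1(v)a,\ w_2+f_2(v)a\bigr).
\end{equation}
A complex-valued function $\sigma$ is called \emph{equivariant} if
$\sigma\circ a=\sigma+s$ for all $a=(t,s)$.

\begin{lem}\label{Lem:noholo}
There is no equivariant holomorphic function on $W$.
\end{lem}

\begin{proof}
Suppose that $\sigma$ is one, and put $g(v)=\sigma(v,0,0,0)$ and
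$\Sigma=\{f=0\}\subset V$. Then $g+\phi$ is $U$--invariant on
$\Sigma\cap\{x_1\ne0\}$. The torus $T=(\C^*)^9\times\C^*$ acts on $V$ by
$(x_j,y_j)\mapsto(\lambda_jx_j,\tau\lambda_jy_j)$ and normalizes $U$. It
multiplies $\ell_1$, $\ell_2$ and $\phi$ by the same character
$\tau^3\prod\lambda_j^2$. Let $T_1$ be its kernel. Averaging $g$ over the
maximal compact subgroup of $T_1$, we may assume that $g+\phi$ is also
$T_1$--invariant.

Consider $[\zeta]\colon\Sigma\to C$. Two points with the same image outside the
$[p_j]$ have $\Pi\ne0$, so they are conjugate under $T\ltimes U$. As $\ell_1=1$
at both, they are conjugate under $T_1\ltimes U$. Hence $g+\phi=h([\zeta])$ for
a function $h$ defined away from the $[p_j]$.

The map $[\zeta]$ has local holomorphic sections at every point of $C$. Away
from the $[p_j]$, take all $x_k=1$ and solve linearly for $y$. At $[p_j]$, write
a local parametrization of $C$ as
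$p_j+\varepsilon\sum_{k\ne j}y_k(\varepsilon)p_k$, and take $x_j=\varepsilon$,
$y_j=1$ and $x_k=1$ for $k\ne j$. In both cases $\ell_2=0$ and $\ell_1\ne0$, the
latter by transversality in the second case. Since $\ell_1$ is homogeneous, we
can rescale to get $\ell_1=1$. These sections show that $h$ extends
holomorphically to $C\setminus\{[p_1]\}$ and has a simple pole at $[p_1]$. This
is impossible on an elliptic curve.
\end{proof}

\begin{lem}\label{Lem:smooth}
There are a smooth equivariant function $\sigma$ and a smooth real invariant
function $\varphi$ on $W$ such that
$\Levi\varphi(v)\ge|\ol\partial\sigma(v)|^2$ for all tangent vectors $v$.
\end{lem}

\begin{proof}
Choose a cubic form $F_0$ with $F_0(p_1)=1$, and a smooth function $\beta$ on
$\PP_2$ which equals $1$ near $[p_1]$ and $0$ near the other $[p_j]$. On
$\{\ell_1\ne0\}$ put
\begin{equation*}
\sigma_0=u-\phi+\beta([\zeta])\,F_0(\zeta)/\Pi.
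\end{equation*}
This function is equivariant. It is smooth, because $x_j=0$ implies
$[\zeta]=[p_j]$ and because the poles along $x_1=0$ cancel. On the support of
$d\beta$ the cubics $F_1,F_2$ have no common zero, so there
$|F_0(\zeta)/\Pi|\le\mathrm{const}\cdot(|\ell_1|+|\ell_2|)$. Hence there is
$c>0$ with
\begin{equation}\label{Eq:FS}
|\ol\partial\sigma_0|^2\le c\,\Levi\log|\zeta|^2\qquad\text{on }\{|f|<1/2\}.
\end{equation}

On $\{f\ne0\}$ the map $(\bar f_1w_1+\bar f_2w_2)/|f|^2$ to $A$ commutes with
the $A$--actions. In particular $A$ acts freely and properly there, and
$M=\{f\ne0\}/A$ is a complex manifold. The $\C$--component $\sigma_1$ of this
map is an equivariant function. Let $\rho$ be a smooth function of $f$ which is
supported in $\{|f|<1/2\}$ and equals $1$ for $|f|\le1/3$, and put
\begin{equation*}
\sigma=\rho\,\sigma_0+(1-\rho)\sigma_1,\qquad\varphi_0=c\,\rho\log|\zeta|^2.
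\end{equation*}
The quadratic form $q=\Levi\varphi_0-|\ol\partial\sigma|^2$ is non-negative on
$\{|f|<1/3\}$ by~\eqref{Eq:FS}. It descends to $M$, since $\ol\partial\sigma$ is
invariant and vanishes on the orbits.

The first two components of~\eqref{Eq:action} define an action on $V\times\C$.
Let $\Phi$ be the map with components
\begin{equation*}
f,\qquad f_1w_2-f_2w_1,\qquad f_k^3\,\bigl((-w_k/f_k)\cdot(v,u)\bigr)
\quad(k=1,2).
\end{equation*}
It is polynomial and invariant on $W$. Where $f_1\ne0$ we may identify $M$ with
$\{w_1=0\}$, and then $f$, $f_1w_2$ and $f_1^3\,(v,u)$ are among the components
of $\Phi$. The same holds with the indices exchanged. So $\Phi$ is an immersion
on $M$ and is proper on $Z=\{|f|\ge1/4\}\subset M$. We apply
Lemma~\ref{Lem:convex} with $\mathcal{F}=0$ and $\psi=|\Phi|^2$, and take
$\varphi=\varphi_0+\kappa(|\Phi|^2)$.
\end{proof}

Next we make the action affine. The device is that of the determinantal
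representation of polynomials~\cite{Va}.

\begin{lem}\label{Lem:affine}
There are a vector space $E$, a connected unipotent algebraic subgroup $I$ of
${\rm SL}(E)\ltimes E$, a surjective homomorphism $I\to A$, and an equivariant
polynomial map $\epsilon\colon E\to W$ with a polynomial section, whose fibers
are the orbits of the kernel of $I\to A$.
\end{lem}

\begin{proof}
Write $W=V\times\C^m$. For large $d$, formula~\eqref{Eq:action} embeds $A$ in
$U\ltimes\mathcal{P}$, where $\mathcal{P}$ is the space of polynomial maps
$V\to\C^m$ of degree at most $d$, acting by shears. Let
\begin{equation*}
\mathcal{T}=\bigoplus_{j=0}^d\Hom(V^{\otimes j},\C^m)=\C^m\oplus\mathcal{T}_+,
\end{equation*}
and identify $\mathcal{P}$ with the symmetric tensors. For $b\in\mathcal{T}$
write $b(v)=\sum b_j(v,\dotsc,v)$, and let $\iota_v$ denote the contraction with
$v$ in the first argument. Put $E=V\times\mathcal{T}$ and
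$\epsilon(v,b)=(v,b(v))$. The group $U$ acts linearly on $E$, and we let
$(P,c)\in\mathcal{P}\times\mathcal{T}_+$ act by
\begin{equation*}
(v,b)\mapsto(v,b+P+c-\iota_vc).
\end{equation*}
This gives a faithful affine action of the unipotent group
$U\ltimes(\mathcal{P}\times\mathcal{T}_+)$. As $(c-\iota_vc)(v)=0$, the map
$\epsilon$ is equivariant and $\mathcal{T}_+$--invariant. Since $\iota_v$ is
nilpotent and vanishes on $\C^m$, we have
$\mathcal{T}=\C^m\oplus(1-\iota_v)\mathcal{T}_+$. Thus the fibers of $\epsilon$
are the $\mathcal{T}_+$--orbits, and $\C^m\subset\mathcal{T}$ provides a
section. Let $I$ be the preimage of $A$.
\end{proof}

Let $\chi\colon I\to A\to\C$ be the homomorphism given by the coordinate $s$.

\begin{thm}\label{Thm:example}
Let $G={\rm SL}(E)\ltimes E$ and $H=\chi^{-1}(\Z[i])$. Then $G/H$ is tamed but
admits no K\"ahler form.
\end{thm}

\begin{proof}
The map $G/H\to G/I$ is a principal bundle with group $\C/\Z[i]$. Its base is
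quasi-projective and so has a K\"ahler form $\omega_0$. Pull back the functions
of Lemma~\ref{Lem:smooth} under the holomorphic map $G\to W$,
$g\mapsto\epsilon(g^{-1}\cdot0)$. Then $\varphi$ descends to $G/I$, and
\begin{equation}\label{Eq:equivariant}
\sigma(gh)=\sigma(g)-\chi(h)\qquad\text{for }h\in I.
\end{equation}
Hence $\omega=\frac i2\,d\sigma\wedge d\ol\sigma+dd^c\varphi+\omega_0$ is a
closed real form on $G/H$, and
\begin{equation*}
\omega(v,iv)=|\partial\sigma(v)|^2-|\ol\partial\sigma(v)|^2+\Levi\varphi(v)
+\omega_0(v,iv)\ge|\partial\sigma(v)|^2+\omega_0(v,iv).
\end{equation*}
By~\eqref{Eq:equivariant} the form $\partial\sigma$ does not vanish on non-zero
vertical vectors. So $\omega$ is taming.

Suppose that $G/H$ has a K\"ahler form $\omega'$. We argue as
Blanchard~\cite{Bl} does for compact bundles. Average $\omega'$ over $\C/\Z[i]$
and pull it back to the simply connected manifold $G/\ker\chi$. Let $a$ be the
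vector field of $1\in\C$, and write $\iota_a\omega'=d\mu_1$ and
$\iota_{ia}\omega'=d\mu_2$. Since $\omega'$ has type $(1,1)$, the function
$\mu_1+i\mu_2$ is holomorphic. Its derivative along $a$ is $i\omega'(ia,a)$,
which is a non-zero constant by~\eqref{Eq:Cartan}. A multiple of it is therefore
a holomorphic function on $G$ satisfying~\eqref{Eq:equivariant}.

Averaging its left translates over a maximal compact subgroup of ${\rm SL}(E)$
makes it left ${\rm SL}(E)$--invariant. It then descends under
$g\mapsto g^{-1}\cdot0$ to $E$, and by Lemma~\ref{Lem:affine} to an equivariant
holomorphic function on $W$. This contradicts Lemma~\ref{Lem:noholo}.
\end{proof}

\begin{rem}
This manifold is a tamed Hamiltonian ${\rm SL}(E)$--manifold. Thus
Theorem~\ref{Thm:orbits} applies to a strictly larger class of manifolds than
its K\"ahler counterpart in~\cite{GMO}.
\end{rem}

\end{document}
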